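\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vbn}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\jx}{\langle x\rangle}

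\begin{document}

\title[Existence of self-adjoint extensions]{Existence of self-adjoint extensions of non-semibounded covariant Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla$ be a metric connection on a Hermitian vector bundle over a complete noncompact Riemannian manifold of dimension at least two. We determine all the deficiency indices of $\nabla^{\dagger}\nabla+V$ as $V$ runs through the smooth Hermitian potentials. If the bundle has rank one and its holonomy is $\pm1$ outside a compact set, exactly the equal pairs occur. In every other case all pairs occur, so that some smooth potential leaves the operator without any self-adjoint extension. We also find the threshold for this phenomenon in $\RR^n$: the bounds $|A|\leq C\jx^{-\gamma}$ and $V\geq -C\jx^{2\alpha}$ guarantee that the magnetic Schr\"odinger operator has a self-adjoint extension if and only if $\alpha\leq\max\{1,\gamma\}$. In a nonzero constant magnetic field, existence fails for a suitable $V\geq -C\jx^{2+\delta}$, however small $\delta>0$ is.
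\end{abstract}
\maketitle

\section{Introduction}
\subsection{Origin of the problem}
A symmetric Hamiltonian generates a quantum evolution only after it has been extended to a self-adjoint operator. Whether this can be done, and in how many ways, is decided by its deficiency indices $n_\pm$. An extension exists exactly when $n_+=n_-$, and it is unique exactly when both numbers vanish.

For $\Delta+V$ with real $V$, existence follows from von Neumann's theorem on operators commuting with a conjugation \cite[Theorem X.3]{RS}. A magnetic field or a matrix potential destroys this symmetry. For the covariant Schr\"odinger operator
\begin{equation}\label{E:H}
H_V=\nabla^{\dagger}\nabla+V
\end{equation}
the other general source of extensions is the Friedrichs construction, which needs a lower bound. When $H_V$ is not semibounded, even existence is therefore in question. This difficulty is visible in Milatovic's paper \cite{Mi}, the starting point of the present work. Its Theorem 2.7 ends in an alternative: $H_V$ is essentially self-adjoint, or it has no self-adjoint extension at all. The second possibility is removed there for semibounded operators and for real scalar ones.

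We determine for which connections existence can fail, which indices are possible, and how fast the potential has to fall in $\RR^n$.

\subsection{Earlier work}
Most of the literature concerns uniqueness. Suppose that $q\geq1$, that $q^{-1/2}$ is Lipschitz, and that
\begin{equation}\label{E:minor}
\varepsilon\|\nabla u\|^2+(Vu,u)\geq-(qu,u),\qquad u\in C_c^\infty,
\end{equation}
for some $0\leq\varepsilon<1$. If the metric $q^{-1}g$ is complete and $V$ is locally bounded, then $H_V$ is essentially self-adjoint. Results of this type go back to Sears \cite{Se}, Ikebe and Kato \cite{IK} and Oleinik \cite{Ol}. See \cite[Theorem 2.7]{BMS} and \cite[Corollary 2.6]{Mi} for versions with singular potentials. The localization of deficiency indices at singularities is studied in \cite{GMNT}.

Unequal indices are known in other settings. They occur for ordinary differential operators of higher order with complex coefficients \cite{Mc,KRB}, and for first-order operators on manifolds with conical singularities \cite{Le}. Dyukarev \cite{Dy} found all possible indices of block Jacobi matrices. Such matrices govern one-dimensional Schr\"odinger operators with point interactions \cite{KMN,BM} and are used in the study of bosonic Hamiltonians \cite{FSBL}. We know of no earlier example of a scalar magnetic Schr\"odinger operator with smooth coefficients on a complete manifold that has no self-adjoint extension.

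\subsection{Comments on the first result}
Theorem~\ref{T:1} is a converse to von Neumann's theorem for the class \eqref{E:H}. Fix the manifold, the bundle and the connection. Unless there is a parallel conjugation near infinity on a bundle of rank one, every pair of indices is produced by some smooth potential. The size of the magnetic field plays no role. In the plane, even a compactly supported field suffices, provided its flux is not a multiple of $\pi$.

The proof reproduces an arbitrary Hermitian matrix with finite rows inside the manifold. Imitating a graph by wells and thin tubes is an established idea; see Colin de Verdi\`ere \cite{CdV}, Rubinstein and Schatzman \cite{RuS}, and Exner and Post \cite{EP}. Here the graph is infinite, its couplings are unbounded, and neither the metric nor the connection may be changed. Deficiency indices are invariant under bounded congruences, which lets us rearrange the graph by Gaussian elimination, as one does with electrical networks. Complex couplings come from holonomy or from products of Hermitian matrices.

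\subsection{Comments on the second and third results}
Theorem~\ref{T:2} shows what \eqref{E:minor} still gives when $q^{-1}g$ is incomplete: a change of the connection of size $O(q^{-1/2})$ preserves the indices. This yields an existence criterion. Theorem~\ref{T:3} shows that the criterion is sharp on the scale of powers in $\RR^n$.

The threshold has a simple meaning. Consider a loop of size $R$ that encloses a small flux $\Theta$ and is traversed at speed $R^\alpha$. The energies of the two directions of travel differ by about $\Theta R^{\alpha-1}$. Existence can fail once this splitting becomes unbounded. Our examples lie outside the growth hypotheses of \cite{Mi}, but for a constant field they do so by an arbitrarily small power.

\subsection{Plan of the paper}
The results are stated in section~\ref{S:res}. Section~\ref{S:lem} reduces a differential operator to a matrix. The three theorems are proved in sections \ref{S:1}--\ref{S:3} and their corollaries in section~\ref{S:cor}. Standard facts on deficiency indices are collected in the appendix.

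\section{Results}\label{S:res}
\subsection{Notation}
Throughout, $(M,g)$ is a connected, complete, noncompact Riemannian manifold without boundary, of dimension $n\geq2$, with volume measure $d\mu$ and nonnegative Laplacian $\Delta=d^\dagger d$. The Hermitian vector bundle $\vbn\to M$ has finite positive rank and a smooth metric connection $\nabla$. Parallel transport along a path $\gamma$ is denoted by $P_\gamma$. The operator $H_V$ acts in $L^2(\vbn)$ with domain $C_c^\infty(\vbn)$. Inner products are linear in the first argument. For a symmetric operator $T$ we put
\[
n_\pm(T)=\dim\ker(T^*\mp i)\in\{0,1,2,\dots,\infty\}.
\]

We call $\nabla$ \emph{real at infinity} if $\vbn$ has rank one and there is a compact set $K$ such that $P_\gamma=\pm1$ for every loop $\gamma$ in $M\setminus K$.

On the trivial line bundle over $\RR^n$ we write $\nabla=d+iA$ with a smooth real one-form $A$, and $B=dA$, $H_{A,V}=\nabla^\dagger\nabla+V$, $\jx=(1+|x|^2)^{1/2}$.

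A \emph{matrix} will always mean a countably infinite Hermitian matrix with finitely many nonzero entries in each row. It is regarded as a symmetric operator in $\ell^2$, defined on the space $\ell_c$ of finitely supported sequences.

\subsection{Statements}
\begin{theorem}\label{T:1}
\textup{(i)} If $\nabla$ is real at infinity, then $n_+(H_V)=n_-(H_V)$ for every real $V\in L^\infty_{\loc}(M)$. Each common value in $\{0,1,\dots,\infty\}$ is attained by a smooth $V$.

\textup{(ii)} If $\nabla$ is not real at infinity, then for all $k_+,k_-\in\{0,1,\dots,\infty\}$ there is a Hermitian $V\in C^\infty(\End\vbn)$ with $n_\pm(H_V)=k_\pm$.
\end{theorem}

\begin{cor}\label{C:1}
Fix $A$ on $\RR^n$, $n\geq2$. The operator $H_{A,V}$ has a self-adjoint extension for every smooth real $V$ if and only if $B$ has compact support and, when $n=2$, $\int_{\RR^2}B\in\pi\mathbb Z$.
\end{cor}

The next result uses no completeness assumption on $q^{-1}g$.

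\begin{theorem}\label{T:2}
Let $V\in L^\infty_{\loc}(\End\vbn)$ be Hermitian. Let $q\colon M\to[1,\infty)$ be such that $q^{-1/2}$ is Lipschitz and \eqref{E:minor} holds for some $0\le\varepsilon<1$. If $\widetilde\nabla$ is a smooth metric connection with $|\widetilde\nabla-\nabla|\leq Cq^{-1/2}$, then $H_V$ and $\widetilde\nabla^\dagger\widetilde\nabla+V$ have the same deficiency indices. In particular, $H_V$ has a self-adjoint extension if $\widetilde\nabla$ can be chosen real at infinity.
\end{theorem}

\begin{theorem}\label{T:3}
Let $n\geq2$ and let $B=dA$ be bounded on $\RR^n$. Assume that $|B_{12}(x)|\geq c|x|^{-\beta}$, with $c>0$, for all large $x$ in some open sector of the $(x_1,x_2)$-plane. Let $\alpha>\max\{1,\beta-1\}$. Then for all nonnegative integers $k_\pm$ there is a smooth real $V$ such that
\[
V\geq-C\jx^{2\alpha},\qquad n_\pm(H_{A,V})=k_\pm .
\]
\end{theorem}

A nonzero constant field satisfies the hypothesis with $\beta=0$, after a rotation.

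\begin{cor}\label{C:2}
Let $n\geq2$ and $\alpha,\gamma\in\RR$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H_{A,V}$ has a self-adjoint extension whenever $A$ and $V$ are smooth and satisfy $|A|\leq C\jx^{-\gamma}$ and $V\geq-C\jx^{2\alpha}$ for some $C$;
\item[(b)] $\alpha\leq\max\{1,\gamma\}$.
\end{enumerate}
\end{cor}

\begin{remark}
Theorem~\ref{T:1} needs $n\geq2$, since on the line the indices are at most twice the rank. It gives no bound on $V$. In particular, we do not determine the threshold for a fixed compactly supported field in the plane, which Theorem~\ref{T:3} does not cover.
\end{remark}

\section{Lemmas used in the proofs of Theorems \ref{T:1} and \ref{T:3}}\label{S:lem}
\subsection{Weighted forms}
Our potentials are built from a smooth function $w>0$ and a smooth Hermitian section $W$ of $\End\vbn$. Whenever these are given, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\cH=L^2(\vbn,w\,d\mu)$, and $\|u\|_1^2=\|\nabla u\|^2+\|u\|^2$. For another weight $w'$ we write $\|u\|_{w'}^2=\int|u|^2w'\,d\mu$. Let $\cD$ be the space of compactly supported $W^{1,2}$ sections, and put
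\[
h[u,v]=\int\big(\langle\nabla u,\nabla v\rangle+\langle Wu,v\rangle\big)\,w\,d\mu,
\qquad u\in W^{1,2}_{\loc},\ v\in\cD,
\]
with $h[v]=h[v,v]$. The unitary map $u\mapsto w^{1/2}u$ takes $h$ to the form of $H_V$, where
\begin{equation}\label{E:V}
V=W-w^{-1/2}\Delta w^{1/2}.
\end{equation}
By elliptic regularity, $n_\pm(H_V)=\dim\cK_{\pm i}$, where
\[
\cK_\lambda=\{u\in\cH\cap W^{1,2}_{\loc}\colon h[u,v]=\lambda(u,v)\text{ for all }v\in\cD\}.
\]
For a real compactly supported Lipschitz function $\kappa$, the product rule gives
\begin{equation}\label{E:IMS}
\RE h[u,\kappa^2u]=h[\kappa u]-\big\||d\kappa|\,u\big\|^2 .
\end{equation}

By \emph{cutoffs} we mean a sequence of compactly supported Lipschitz functions $0\leq\kappa_R\leq1$ with uniformly bounded gradients, eventually equal to $1$ on each compact set. They exist because $M$ is complete.

\subsection{Lemmas}
\begin{lemma}\label{L:cut}
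Let $\cN$ be a subspace of $\cH\cap W^{1,2}_{\loc}$ that is invariant under some cutoffs. Assume that $h[v]\geq\frac12\|\nabla v\|^2$ on $\cN\cap\cD$. Then $\cN\cap\cD$ is $\|\cdot\|_1$-dense in $\{v\in\cN\colon\|v\|_1<\infty\}$. Moreover, if $v\in\cN$ and $|h[v,v']|\leq C\|v'\|_1$ for all $v'\in\cN\cap\cD$, then $\|v\|_1<\infty$.
\end{lemma}
\begin{proof}
If $\|v\|_1<\infty$, then $\kappa_Rv\to v$ by dominated convergence. For the second claim, take $v'=\kappa_R^2v$. By \eqref{E:IMS},
\[
\tfrac12\|\nabla(\kappa_Rv)\|^2\leq C\|\kappa_Rv\|_1+C\|v\|^2 .
\]
Thus $\|\kappa_Rv\|_1$ is bounded, and we let $R\to\infty$.
\end{proof}

The following form of the Schur complement method requires only bounded errors, not small ones.

\begin{lemma}\label{L:red}
Let $\sT$ be a matrix. Let $\iota\colon\ell^2\to\cH$ and $\pi\colon\cH\to\ell^2$ be bounded, with $\pi\iota=I$ and $\pi\cD\subset\ell_c$. Suppose that $\iota$ takes the basis vectors to elements of $\cD$ with locally finite supports. Let $\cF\subset\ker\pi$ be a Hilbert space, continuously embedded in $\cH$ and in $W^{1,2}_{\loc}$, which contains $\cF_c=\cD\cap\ker\pi$ as a dense subspace. Assume that for $\lambda=\pm i$:
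\begin{enumerate}
\item[(a)] the forms $h[\iota f,\iota f']-(\sT f,f')$, $h[\iota f,v]$ and $h[v,v']$, defined for $f,f'\in\ell_c$ and $v,v'\in\cF_c$, are bounded in the norms of $\ell^2$ and $\cF$;
\item[(b)] the form $h-\lambda(\cdot,\cdot)$ defines an isomorphism of $\cF$ onto its antidual;
\item[(c)] $u-\iota\pi u\in\cF$ for every $u\in\cK_\lambda$.
\end{enumerate}
Then $n_\pm(H_V)=n_\pm(\sT)$.
\end{lemma}
\begin{proof}
By (a), the expression
\[
b[(f,v),(f',v')]=h[\iota f+v,\iota f'+v']-\lambda(\iota f+v,\iota f'+v')-(\sT f,f')
\]
extends to a bounded form on $\ell^2\times\cF$. By continuity, the formula remains valid whenever $(f',v')\in\ell_c\times\cF_c$, and
\[
\IM b[(f,v),(f,v)]=-\IM\lambda\,\|\iota f+v\|^2 .
\]
We have $\cD=\iota\ell_c+\cF_c$. In view of (c), $\cK_\lambda$ therefore consists of the sections $\iota f+v$, with $(f,v)\in\ell^2\times\cF$, such that
\[
b[(f,v),(0,v')]=0,\qquad(\sT f,f')+b[(f,v),(f',0)]=0
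\]
for all $v'\in\cF$ and $f'\in\ell_c$. By (b), the first equation says that $v=Gf$ for a bounded $G\colon\ell^2\to\cF$. The second then reads $\sT^*f=Zf$, where the bounded operator $Z$ is given by $(Zf,f')=-b[(f,Gf),(f',0)]$. Since $(Zf,f)=-b[(f,Gf),(f,Gf)]$,
\[
\IM(Zf,f)=\IM\lambda\,\|\iota f+Gf\|^2 .
\]
Finally, $\|f\|\leq\|\pi\|\,\|\iota f+Gf\|$. Lemma~\ref{L:A2}(a) gives the result.
\end{proof}

\section{Proof of Theorem \ref{T:1}}\label{S:1}
\subsection{Equality of the indices in the real case}
Let $\nabla$ be real at infinity. On each component of $M\setminus K$, the parallel translates of one unit vector span a real line subbundle. It defines a parallel conjugation $\mathcal C$, which commutes with $H_V$ there. Let $\kappa$ be a smooth real function that vanishes near $K$ and equals $1$ outside a compact set.

Write $T=H_V$. Every $u$ in the domain of $T^*$ decomposes as $u=u_0+u_++u_-$, with $u_0$ in the domain of $\overline T$ and $T^*u_\pm=\pm iu_\pm$. Then
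\[
\IM(T^*u,u)=\|u_+\|^2-\|u_-\|^2 .
\]
Since $u\in W^{2,2}_{\loc}$, the section $(1-\kappa)u$ is in the domain of $\overline T$. So $v=\mathcal C(\kappa u)$ is in the domain of $T^*$, and $\IM(T^*v,v)=-\IM(T^*u,u)$. If $u=u_+$, this gives $\|v_-\|\geq\|u\|$. Thus $u\mapsto v_-$ is an antilinear injection, and $n_+\leq n_-$. The opposite inequality follows in the same way.

\subsection{Networks}
A \emph{network} consists of the following data:
\begin{itemize}
\item a locally finite set $X\subset M$ of vertices, with masses $m_x>0$ and Hermitian operators $Q_x$ on $\vbn_x$;
\item a locally finite family of piecewise smooth paths $e$, called edges, each leading from a vertex $e_-$ to a different vertex $e_+$ and carrying a real number $t_e$.
\end{itemize}
Edges with $t_e=0$ are discarded. The Hermitian form
\[
\fa[f]=\sum_x\langle Q_xf_x,f_x\rangle+2\sum_et_e\RE\langle P_ef_{e_-},f_{e_+}\rangle,\qquad f_x\in\vbn_x,
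\]
defines a matrix in the Hilbert space with norm $\|f\|^2=\sum m_x|f_x|^2$. Its indices are called the indices of the network.

\begin{lemma}[elimination]\label{L:elim}
Let the vertex set be a disjoint union $X\cup Y_1\cup Y_2\cup\cdots$ with finite $Y_r$. Assume that no edge joins two different $Y_r$, and that $\fa$ is nondegenerate on each $Y_r$. For $f$ supported in $X$, let $E_rf$ be the vector supported in $Y_r$ for which $f+E_rf$ is $\fa$-orthogonal to all vectors supported in $Y_r$. Put $E=\sum E_r$.

If $E$ is bounded, the form $\fa[f+Ef]$ on $X$ has the same indices as $\fa$. This is the case whenever the masses in each $Y_r$ are small enough.
\end{lemma}
\begin{proof}
The map $f+f'\mapsto f+Ef+f'$, where $f'$ is supported in $\bigcup Y_r$, is bounded and boundedly invertible. Both it and its inverse preserve finite supports. It transforms $\fa$ into the direct sum of $\fa[f+Ef]$ and a family of finite Hermitian blocks, so Lemma~\ref{L:A2}(c) applies. Each $E_r$ is independent of the masses and involves finitely many values of $f$. Hence small masses give $\|E_r\|\leq2^{-r}$.
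\end{proof}

One case will be used repeatedly. Cut an edge into $2r+1$ pieces, give each piece the same coefficient $t$, and put $Q=0$ at the new vertices. In a frame parallel along the edge, the equations for $Ef$ are $f_{i-1}+f_{i+1}=0$ for $1\leq i\leq2r$. Therefore
\begin{equation}\label{E:sub}
f_{2i}=(-1)^if_0,\qquad f_{2r+1-2i}=(-1)^if_{2r+1}.
\end{equation}
Elimination restores the undivided edge with coefficient $(-1)^rt$. Thus edges can be \emph{subdivided} without changing the indices. By \eqref{E:sub}, it suffices that the total new mass on each edge be below a positive bound, which depends neither on the number nor on the positions of the new vertices.

We call a network \emph{admissible} if it has the following two properties. Its edges are embedded geodesic segments of lengths $L_e\leq1$, which meet one another and the set $X$ only at their endpoints. Moreover,
\begin{equation}\label{E:adm}
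t_e=-c_e<0,\qquad\sum_{e\ni x}c_eL_e^2\leq2m_x\quad(x\in X).
\end{equation}

\subsection{From a matrix to a network}
\begin{prop}\label{P:net}
Let $\sT=(\sT_{jl})_{j,l\geq1}$ be a matrix, assumed real if $\nabla$ is real at infinity. There is an admissible network with the same indices as $\sT$.
\end{prop}
\begin{proof}
\emph{Step 1: choosing an end.} Let $K_j$ be concentric closed balls whose radii increase strictly to infinity. In the real case, take $K_1\supset K$. Only finitely many components of $M\setminus K_j$ meet $M\setminus K_{j+1}$, because each of them meets a fixed compact sphere of intermediate radius. By the pigeonhole principle there are unbounded components $U_j$ of $M\setminus K_j$ with $U_1\supset U_2\supset\cdots$. Suppose that $\vbn$ has rank one and $\nabla$ is not real at infinity. Then the same argument lets us choose each $U_j$ to contain loops with nonreal holonomy outside every compact set.

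Choose distinct points $x_j\in U_j$, of mass $1$, and unit vectors $v_j\in\vbn_{x_j}$. In the real case, take all $v_j$ in one parallel real subbundle over $U_1$. The form with blocks
\[
C_{jl}=\sT_{jl}\langle\cdot,v_l\rangle v_j\colon\vbn_{x_l}\to\vbn_{x_j}
\]
is the direct sum of $\sT$ and a zero matrix.

\emph{Step 2: realizing the blocks.} Let $j<l$ and $\sT_{jl}\neq0$, and choose a path $\gamma$ in $U_j$ from $x_l$ to $x_j$. In the real case, $C_{jl}$ is a real multiple of $P_\gamma$, so one edge realizes it. In the other rank one case, there is a second such path $\gamma'$ with $P_{\gamma'}/P_\gamma\notin\RR$. Then $C_{jl}=tP_\gamma+t'P_{\gamma'}$ with real $t,t'$, and two edges suffice.

If the rank is at least two, use a frame parallel along $\gamma$. For matrix units with $a\neq b$ we have
\[
zE_{ab}=E_{aa}(zE_{ab}+\bar zE_{ba}),\qquad zE_{aa}=(zE_{ab})E_{ba},
\]
and every Hermitian operator is a difference of invertible ones. Thus $C_{jl}$ is a finite sum of products $R_1\cdots R_r$ of invertible Hermitian operators. For each product, take a copy of $\gamma$ with $r$ new vertices, numbered from $x_j$. Give all its edges coefficient $1$, and put $Q_i=-R_i^{-1}-R_{i-1}$, where $R_0=0$. Eliminating these vertices in order, we meet the invertible pivots $-R_i^{-1}$ and obtain the block $R_1\cdots R_r$.

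In all cases, choose $Q_{x_j}$ so that the diagonal block after elimination is $C_{jj}$. The network is locally finite, because each $j$ occurs in finitely many pairs and the paths of the pair $j<l$ avoid $K_j$. With small auxiliary masses it has the indices of $\sT$, by Lemma~\ref{L:elim}.

\emph{Step 3: general position.} Replace each edge by a nearby geodesic polygon with the same endpoints. The change in $P_e$ can be made as small as we wish, separately for each edge. The matrix then changes by a bounded one, and the indices are preserved by Lemma~\ref{L:A2}(b). Choose the corners generically. If $n\geq3$, the segments meet only at common endpoints. If $n=2$, they may in addition have a locally finite set of transversal double crossings. In both cases they contain no vertex in their interiors.

Subdivide at all corners and, when $n=2$, just before and just after each crossing. Add one more point to an edge if parity requires it.

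\emph{Step 4: removing crossings.} Let $[p_1,p_3]$ and $[p_2,p_4]$ cross at $o$, with coefficients $t$ and $t'$. Put $(b_1,b_2,b_3,b_4)=(t,t',1,1)$. Delete these two edges and make the following changes, with indices modulo $4$:
\begin{itemize}
\item add the vertex $o$, with $Q_o=-I$ and a small mass;
\item add the edges $[o,p_a]$ with coefficients $b_a$;
\item add the edges $[p_a,p_{a+1}]$ with coefficients $-b_ab_{a+1}$;
\item subtract $b_a^2I$ from $Q_{p_a}$.
\end{itemize}
Identify the fibers by transport from $o$. Eliminating $o$ produces the term $|\sum_ab_af_{p_a}|^2$. The last two changes cancel all of it except
\[
2t\RE\langle f_{p_1},f_{p_3}\rangle+2t'\RE\langle f_{p_2},f_{p_4}\rangle ,
\]
up to an error caused by the holonomy of the four triangles $op_ap_{a+1}$. Keeping all masses fixed, slide the points $p_a$ towards $o$. The error tends to zero, so the sum of the errors over all crossings can be made bounded. Inside a small convex disc about $o$, the new edges create no crossings.

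\emph{Step 5: shortening the edges.} Take an edge of length $L$ and coefficient $t$, and put $c=|t|$. Subdivide it into $2r+1$ equal pieces with coefficient $-c$, choosing the parity of $r$ so that $(-1)^{r+1}c=t$. Give each new vertex the mass $cL^2/(2r+1)^2$. Then \eqref{E:adm} holds at the new vertices, and their total mass tends to zero as $r\to\infty$. Taking $r$ large on each edge, we preserve the indices and obtain \eqref{E:adm} at the old vertices as well.
\end{proof}

\subsection{From a network to a potential}
\begin{prop}\label{P:pot}
For every admissible network there is a smooth Hermitian $V$ such that $H_V$ has the same indices as the network.
\end{prop}
\begin{proof}
With $Q_x'=Q_x-\sum_{e\ni x}c_eI$, we have
\[
\fa[f]=\sum_ec_e|f_{e_+}-P_ef_{e_-}|^2+\sum_x\langle Q'_xf_x,f_x\rangle .
\]
We shall choose a small $\delta_e>0$ for each edge and afterwards a small $\epsilon_x>0$ for each vertex. Each parameter is subject to finitely many conditions.

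\emph{Step 1: the weight.} Let $e$ lead from $x$ to $y$. Use Fermi coordinates $(s,z)\in[0,L_e]\times\RR^{n-1}$ and put $z=\delta_es(L_e-s)\eta$. For small $\delta_e$, the spindles
\[
S_e=\{0<s<L_e,\ |\eta|<1\}
\]
are pairwise disjoint and form a locally finite family. Fix a smooth probability density $\rho$ with compact support in $\{|\eta|<1\}$. Let $\theta_e\in C_c^\infty(0,L_e)$ rise from $0$ to $1$ on $[\epsilon_x/4,\epsilon_x/2]$ with slope $O(1/\epsilon_x)$, fall in the same way near $y$, and equal $1$ in between. Define $w_e\in C_c^\infty(S_e)$ by
\[
w_e\,d\mu=c_eL_e\,\theta_e(s)\rho(\eta)\,ds\,d\eta .
\]
Its total mass is at most $c_eL_e^2$.

Let $B_x$ be the ball of radius $\epsilon_x$ about $x$, and $2B_x$ its double. For small $\epsilon_x$, the doubles are disjoint, and $2B_x$ meets only the spindles of edges at $x$. Near $x$, the distance to $x$ on such a spindle lies between $s/2$ and $2s$. Choose nonnegative $w_x\in C_c^\infty(2B_x)$ and $\chi_x\in C_c^\infty(B_x)$ with
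\[
w_x=\frac{m_x}{\mu(B_x)}\ \text{ on }B_x,\quad\int w_x\,d\mu\leq2m_x,\quad
\chi_x\leq\frac2{\mu(B_x)},\quad\int\chi_x\,d\mu=1 .
\]
Near $x$ we trivialize $\vbn$ by radial parallel transport. In this trivialization, put
\[
w=\sum_xw_x+\sum_ew_e+w_0,\qquad wW=\sum_x\chi_xQ'_x,\qquad(\pi u)_x=\int\chi_xu\,d\mu ,
\]
where the smooth function $w_0>0$ is chosen last. The map $\pi$ is bounded, since $m_x|(\pi u)_x|^2\leq2\|u\|_{w_x}^2$.

Let $\cN=\ker\pi\cap W^{1,2}_{\loc}$. The connection form on $B_x$ is $O(\epsilon_x)$. For small $\epsilon_x$, the Poincar\'e inequality on $B_x$ thus gives
\begin{equation}\label{E:Poi}
\frac1{\mu(B_x)}\int_{B_x}|v|^2\,d\mu\leq C\epsilon_x^2m_x^{-1}\|\nabla v\|_{w_x}^2,\qquad v\in\cN .
\end{equation}
Decreasing $\epsilon_x$ further, we obtain
\begin{equation}\label{E:pos}
\tfrac12\|\nabla v\|^2\leq h[v]\leq\tfrac32\|\nabla v\|^2,\qquad v\in\cN\cap\cD .
\end{equation}

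\emph{Step 2: the extension.} On $S_e$ use the Fermi frame, which is parallel along $e$ and along the normal geodesics. Its connection form is $O(\delta_e)$. Given $f$, let $\iota f$ be the radial extension of $f_x$ on $2B_x$ and on the part $s\leq4\epsilon_x$ of $S_e$. For $4\epsilon_x\leq s\leq5\epsilon_x$, interpolate linearly in $s$ between this section and the section that is constant in the Fermi frame and equals $f_x$ at $x$. Do the same near $y$. On the rest of $S_e$, interpolate linearly in $s$ between the two constants.

Finally, multiply by a smooth function $0\leq\zeta\leq1$ that is supported in $\bigcup2B_x\cup\bigcup S_e$ and equals $1$ near the supports of all $w_x$ and $w_e$. Then $\pi\iota=I$. By local finiteness, we can take $w_0$ so small that
\[
\|\iota f\|_{w_0}+\|\nabla\iota f\|_{w_0}\leq\|f\|.
\]
Together with \eqref{E:adm}, this makes $\iota$ bounded.

\emph{Step 3: the errors.} Let $C_e$ denote constants that depend on the network near $e$, but not on the small parameters. Put $|f|_e=|f_x|+|f_y|$ and let $g_e=f_y-P_ef_x$, extended as a constant in the Fermi frame. On the support of $w_e$, write
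\[
\nabla\iota f=L_e^{-1}ds\otimes g_e+r_e .
\]
On the two end pieces $|r_e|\leq C_e|f|_e$, because the radial and Fermi extensions agree at the vertex. In the middle $|r_e|\leq C_e\tau_e|f|_e$, where $\tau_e=\delta_e+\epsilon_x+\epsilon_y$. Hence
\begin{equation}\label{E:edge}
\|r_e\|_{w_e}\leq C_e\tau_e^{1/2}|f|_e,\qquad
\big|\|\nabla\iota f\|_{w_e}^2-c_e|g_e|^2\big|\leq C_e\tau_e^{1/2}|f|_e^2 .
\end{equation}

Now let $v\in\cN\cap\cD$. In the coordinates $(s,\eta)$, the field $\partial_s$ differs from the gradient of $s$ by $O(\delta_e)$. An integration by parts in $s$ gives
\[
\int\langle L_e^{-1}ds\otimes g_e,\nabla v\rangle w_e\,d\mu
=-c_e\iint\theta_e'\rho\,\langle g_e,v\rangle\,ds\,d\eta+O\big(C_e\delta_e|f|_e\|v\|_1\big).
\]
Near $x$, the measure $|\theta_e'|\rho\,ds\,d\eta$ is supported in $B_x$. Its density with respect to $d\mu$ is at most $C_e\delta_e^{1-n}\epsilon_x^{-n}$. The same holds near $y$. By \eqref{E:Poi} and \eqref{E:edge},
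\begin{equation}\label{E:cross}
\Big|\int\langle\nabla\iota f,\nabla v\rangle w_e\,d\mu\Big|
\leq C_e\big(\tau_e^{1/2}+\delta_e^{1-n}(\epsilon_x+\epsilon_y)\big)|f|_e\|v\|_1 .
\end{equation}
At a vertex, $\|\nabla\iota f\|_{w_x}\leq C_x\epsilon_x|f_x|$. The potential terms are exact:
\[
(W\iota f,\iota f)=\sum_x\langle Q_x'f_x,f_x\rangle,\qquad(W\iota f,v)=0 .
\]
Choose first the $\delta_e$ and then the $\epsilon_x$ so small that all these errors are summable over edges and vertices when $\|f\|\leq1$. We obtain
\begin{equation}\label{E:bdd}
|h[\iota f]-\fa[f]|\leq C\|f\|^2,\qquad|h[\iota f,v]|\leq C\|f\|\,\|v\|_1 .
\end{equation}

\emph{Step 4: conclusion.} Cutoffs that are constant on each $B_x$ preserve $\cN$. To construct them, replace any cutoff $\kappa$ by
\[
\kappa+\sum_x\beta_x\,(\kappa(x)-\kappa),
\]
where $0\le\beta_x\le1$ equals $1$ on $B_x$, vanishes outside $2B_x$, and satisfies $|d\beta_x|\leq1/\epsilon_x$.

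We apply Lemma~\ref{L:red} with $\cF=\{v\in\cN\colon\|v\|_1<\infty\}$. The density of $\cF_c$ follows from Lemma~\ref{L:cut}. Condition (a) follows from \eqref{E:pos} and \eqref{E:bdd} by polarization. Condition (b) follows from the Lax--Milgram lemma, since $|h[v]-\lambda\|v\|^2|\geq c\|v\|_1^2$. For $u\in\cK_\lambda$, $v=u-\iota\pi u$ and $v'\in\cF_c$, we have
\[
|h[v,v']|=|\lambda(u,v')-h[\iota\pi u,v']|\leq C\|u\|\,\|v'\|_1 .
\]
So Lemma~\ref{L:cut} gives (c). The required potential is \eqref{E:V}.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{T:1}.}
Take finite or countable direct sums of the matrices in Lemma~\ref{L:A3}, their negatives, and a zero matrix. This gives matrices with any prescribed indices, and real matrices with any prescribed equal indices. Now apply Propositions \ref{P:net} and \ref{P:pot}. \hfill$\square$

\section{Proof of Theorem \ref{T:2}}\label{S:2}
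In this section all norms are taken with respect to $d\mu$. Put $\nabla^t=\nabla+t(\widetilde\nabla-\nabla)$ for $0\leq t\leq1$, and let $h_t$ be the form of $H^t=(\nabla^t)^\dagger\nabla^t+V$. Let $\cX$ be the Hilbert space of all $u\in W^{1,2}_{\loc}$ with
\[
\|u\|_\cX^2=\|u\|^2+\|q^{-1/2}\nabla u\|^2<\infty .
\]
By completeness, $C_c^\infty(\vbn)$ is dense in $\cX$. The bound on $\widetilde\nabla-\nabla$ gives
\[
|h_t[u,v]-h_s[u,v]|\leq C|t-s|\,\|u\|_\cX\|v\|_\cX .
\]
Together with \eqref{E:minor}, it also gives $h_t[u]\geq c\|\nabla u\|^2-C(qu,u)$ on $\cD$, uniformly in $t$.

We use the standard weighted gradient estimate, as in \cite[Lemma 4.1]{Mi}. Apply \eqref{E:IMS} to $h_t$ with $\kappa=\kappa_Rq^{-1/2}$. These functions have uniformly bounded gradients, so
\begin{equation}\label{E:grad}
c\|\kappa_Rq^{-1/2}\nabla u\|^2\leq\RE h_t[u,\kappa_R^2q^{-1}u]+C\|u\|^2
\end{equation}
for $u\in L^2\cap W^{1,2}_{\loc}$. In particular, both deficiency spaces of $H^t$ lie in $\cX$.

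Fix $\lambda=\pm i$. For $u\in C_c^\infty(\vbn)$, regard $F=(H^t-\bar\lambda)u$ as an element of the antidual $\cX^*$. Taking imaginary parts gives $\|u\|^2\leq\|F\|_{\cX^*}\|u\|_\cX$. Multiplication by $q^{-1}$ is bounded on $\cX$, so \eqref{E:grad} yields
\[
\|q^{-1/2}\nabla u\|^2\leq C\|F\|_{\cX^*}\|u\|_\cX+C\|u\|^2 .
\]
Hence $\|u\|_\cX\leq C\|F\|_{\cX^*}$. Lemma~\ref{L:A1} now applies to the maps $H^t-\bar\lambda\colon C_c^\infty(\vbn)\to\cX^*$. The annihilator of the range in $\cX$ is $\ker((H^t)^*-\lambda)$, so its dimension is independent of $t$. The last assertion follows from Theorem~\ref{T:1}(i). \hfill$\square$

\section{Proof of Theorem \ref{T:3}}\label{S:3}
The very thin spindles of section~\ref{S:1} would violate the lower bound on $V$. We use instead a chain of large rings, each of which has a single state near energy zero.

Increasing $\beta$ if necessary, assume that $2\leq\beta<\alpha+1$. Fix exponents $\beta-1<\alpha_0<\alpha_1<\alpha$, and put
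\[
d_j=2^{-\alpha_1j},\qquad\epsilon_j=2^{-\alpha j},\qquad j\geq j_0,
\]
where $j_0$ will be large. Constants below are independent of $j$ and $j_0$. Let $\sT$ be the matrix of Lemma~\ref{L:A3}(a) or its negative, with rows numbered from $j_0$. Thus $\sT_{jl}=0$ for $|j-l|>2$, and $|\sT_{jl}|\leq Cj^2$.

We construct $V$ with $n_\pm(H_{A,V})=n_\pm(\sT)$. The general case follows by carrying out finitely many copies of the construction in disjoint subsectors, which replaces $\sT$ by a direct sum.

\subsection{The rings}
After a rotation of the $(x_1,x_2)$-plane, and for a small $c_0>0$, the sector contains the rectangles
\[
R_j=[2^j,2^{j+2}]\times(-1)^j[0,c_02^j].
\]
Their interiors are disjoint, and $R_j$ shares a segment with $R_l$ for $l=j+1$ and $l=j+2$. Call such a pair $e=(j,l)$ a \emph{contact}. In the shared segment choose an open interval $I_e$ of length comparable to $2^j$. Take it inside $\{|x_2|\leq c_02^{j-2}\}$ and at distance at least $c2^j$ from all corners.

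Shrink $R_j$ by moving the side farthest from the axis to a height $|x_2|$ between $c_02^{j-1}$ and $3c_02^{j-2}$, and the other three sides inwards by $d_j$. Round the corners with a fixed smooth profile, at a scale that is a small multiple of $2^j$. The boundary is a closed curve $\gamma_j$ of length $L_j\asymp2^j$. Its curvature $k_j$ is bounded together with its derivatives, and it is straight opposite the intervals $I_e$.

The function $B_{12}$ has constant sign far out in the sector. As the farthest side moves, the flux $\Theta_j$ through $\gamma_j$ therefore covers an interval of length at least $c2^{(2-\beta)j}$. We place this side so that
\[
\dist(\Theta_j,\pi\mathbb Z)\geq c2^{(2-\beta)j}.
\]

Let $s$ be arc length on $\gamma_j$. The operator $-i\nabla_s$ has the simple eigenvalues $(2\pi\mathbb Z+\Theta_j)/L_j$. Choose one of them, $\omega_j=2^{\alpha_0j}+O(1)$, and a normalized eigenfunction $\psi_j$. Note that $|\psi_j|=L_j^{-1/2}$. Any other eigenvalue $\xi$ satisfies $\big||\xi|-\omega_j\big|\geq2\dist(\Theta_j,\pi\mathbb Z)/L_j$. Hence $D_j=-\nabla_s^2-\omega_j^2$ obeys
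\begin{equation}\label{E:gap}
D_j\psi_j=0,\qquad|D_j|\geq c2^{(\alpha_0+1-\beta)j}\quad\text{on }\psi_j^\perp .
\end{equation}
Put $D=\bigoplus D_j$. For families $f=(f_j)$ of functions on the rings, write
\[
\|f\|^2=\sum\|f_j\|^2,\qquad\|f\|_\cX^2=\sum\big(\|f_j\|^2+\omega_j^{-2}\|\nabla_sf_j\|^2\big).
\]

\subsection{The couplings}
Near a contact $e=(j,l)$ use Cartesian coordinates $(t,\eta,z)\in I_e\times\RR\times\RR^{n-2}$. Here $\gamma_j$ is $\{\eta=0,z=0\}$ and $\gamma_l$ is $\{\eta=d_e,z=0\}$, where $d_e=d_j+d_l$. Let $P_t$ be parallel transport across the gap, and put $g_e=P_t^{-1}f_l-f_j$. We shall use the form
\[
\fc[f]=\sum_e\int J_e(t)|g_e(t)|^2\,dt+\sum_jE_j\|f_j\|^2
\]
with suitable $J_e\geq0$ and $E_j\in\RR$.

Since $B$ is bounded, the flux through any part of the gap is $O(2^jd_j)$. This is exponentially small in $j$, because $\alpha_1>1$. Thus
\[
\langle P_t\psi_j,\psi_l\rangle=(L_jL_l)^{-1/2}e^{i(\nu_et+\vartheta_e)}\big(1+O(2^jd_j)\big),
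\]
where $\vartheta_e$ is a constant and $\nu_e=\pm\omega_j\pm\omega_l$. In particular, $|\nu_e|\asymp\omega_j$.

Let $\phi(y)=\exp(-1/(1-|y|^2))$ for $|y|<1$ and $\phi(y)=0$ otherwise, in any dimension. Let $\chi_e$ be $\phi$ rescaled to the middle half of $I_e$, and put
\[
J_e(t)=b_e\chi_e(t)^2\big(2+\cos(\nu_et+\varphi_e)\big),\qquad b_e\geq0 .
\]
Integration by parts gives
\[
\int J_e\,e^{i\nu_et}\,dt=\tfrac12b_ee^{-i\varphi_e}\int\chi_e^2\,dt+O(b_e/\omega_j).
\]
Since $\int\chi_e^2\,dt\asymp(L_jL_l)^{1/2}$, we can choose $b_e\leq Cj^2$ and $\varphi_e$, and then $E_j=O(j^2)$, so that
\begin{equation}\label{E:match}
\fc[\psi_j,\psi_l]=\sT_{lj}+O(1)\quad\text{for all }j,l .
\end{equation}
Both matrices vanish for $|j-l|>2$, so their difference is bounded.

Suppose that $f^\perp=(f_j^\perp)$ with $f_j^\perp\perp\psi_j$, and put $\|f^\perp\|_D=\||D|^{1/2}f^\perp\|$. The gap in \eqref{E:gap} grows exponentially, while $J_e$ and $E_j$ are $O(j^2)$. Consequently,
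\begin{equation}\label{E:small}
\|f^\perp\|_\cX\leq o(1)\|f^\perp\|_D,\qquad|\fc[f,f^\perp]|\leq o(1)\|f\|\,\|f^\perp\|_D ,
\end{equation}
where $o(1)\to0$ as $j_0\to\infty$.

\subsection{The potential}
In normal coordinates $(s,y)$ about $\gamma_j$, with $y\in\RR^{n-1}$, the metric is $(1-k_jy_1)^2ds^2+dy^2$. Let $\rho_j(y)$ and $\sigma_e(z)$ be the probability densities proportional to $\phi(y/\epsilon_j)^2$ and $\phi(4z/\epsilon_l)^2$. If $n=2$, put $\sigma_e=1$. Let $\phi_0$ be a smooth nondecreasing function that equals $0$ for $\eta\leq0$, $e^{-1/\eta}$ for small $\eta>0$, and $1$ for $\eta\geq1/4$. Put
\[
\theta_e(\eta)=\phi_0(\eta/\epsilon_l)^2\,\phi_0((d_e-\eta)/\epsilon_l)^2 .
\]
Define
\begin{gather*}
w_j\,dx=\rho_j(y)\,ds\,dy,\qquad w_e=d_eJ_e(t)\theta_e(\eta)\sigma_e(z),\qquad w_*=\jx^{-2\alpha},\\
w=\sum_jw_j+\sum_ew_e+w_*,\qquad wW=\sum_j(E_j-\omega_j^2)w_j ,
\end{gather*}
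and let $V$ be given by \eqref{E:V}. Note that $W\geq-C\jx^{2\alpha_0}$.

The square root $u$ of each summand of $w$ is smooth, and we claim that
\begin{equation}\label{E:tame}
\Delta u\leq C\jx^{2\alpha}u .
\end{equation}
For $w_*$ this is clear. For the others, write $u=e^{-F}$ where $u>0$, so that $\Delta u/u=-|dF|^2-\Delta F$. If $F_0$ is $-\log\phi$ or $-\log\phi_0$, its second derivatives are bounded by $\delta|dF_0|^2+C_\delta$ for every $\delta>0$. The factors of this kind in $u$ vary on scales at least $c\epsilon_j$. They depend on different variables, or are nonconstant on disjoint sets. The remaining factors come from the Jacobian and from $2+\cos(\nu_et+\varphi_e)$. Their logarithms have first derivatives $O(\epsilon_j^{-1})$ and second derivatives $O(\epsilon_j^{-2})$. Thus $\Delta u/u\leq C\epsilon_j^{-2}$, which is \eqref{E:tame}.

If $U^2=\sum u_i^2$, the Cauchy--Schwarz inequality gives
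\[
U\Delta U=\sum u_i\Delta u_i+|dU|^2-\sum|du_i|^2\leq\sum u_i\Delta u_i .
\]
So \eqref{E:tame} also holds for $w^{1/2}$. Therefore $V\geq-C\jx^{2\alpha}$.

\subsection{Reduction to the rings}
Near $\gamma_j$, identify the fibers by transport along normal rays. Because $B$ is bounded, $\nabla$ differs by $O(|y|)$ from the connection pulled back from $\gamma_j$. Let $\tilde f_j$ be the extension of $f_j$ that is independent of $y$. Put
\[
(pu)_j(s)=\int u(s,y)\rho_j(y)\,dy,\qquad\cN=\{v\in\cH\cap W^{1,2}_{\loc}\colon pv=0\}.
\]
Clearly $\|pu\|\leq\|u\|$.

A probability density $e^{-F}$ on a convex set, with $\operatorname{Hess}F\geq a>0$, satisfies the Poincar\'e inequality with constant $1/a$ \cite[Theorem 4.1]{BL}. We apply this to $\rho_j$ and absorb the connection term. The result is
\begin{equation}\label{E:Poi2}
\|v\|_{w_j}\leq C\epsilon_j\|\nabla v\|_{w_j},\qquad v\in\cN .
\end{equation}
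Since $\epsilon_j\omega_j\to0$, inequality \eqref{E:pos} holds for large $j_0$. The space $\cN$ is preserved by cutoffs that are independent of $y$ for $|y|\leq\epsilon_j$. These are constructed as in Proposition~\ref{P:pot}, with $\kappa(\gamma_j(s))$ in place of $\kappa(x)$.

Define $\iota f=\tilde f_j$ on the tube $|y|<2\epsilon_j$. On the slab $\{t\in I_e,\ 0<\eta<d_e,\ |z|<\epsilon_l\}$, let $\iota f$ equal $\tilde f_j$ for $\eta\leq2\epsilon_j$ and $\tilde f_l$ for $\eta\geq d_e-2\epsilon_j$, with linear interpolation between. Multiply by a function with gradient $O(1/\epsilon_j)$ that is supported in these tubes and slabs and equals $1$ on the supports of all $w_j$ and $w_e$. Then $p\iota=I$ and $\|\iota f\|\leq C\|f\|$.

We claim that, for finitely supported families $f$ of $W^{1,2}$ functions and $v\in\cN\cap\cD$,
\begin{equation}\label{E:ring}
|h[\iota f]-(Df,f)-\fc[f]|\leq C\|f\|_\cX^2,\qquad|h[\iota f,v]|\leq C\|f\|_\cX\|v\|_1 ,
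\end{equation}
where $(Df,f)$ is understood as a form. The potential $W$ contributes exactly $\sum(E_j-\omega_j^2)\|f_j\|^2$ to $h[\iota f]$, and nothing to $h[\iota f,v]$. Since $w_*\asymp\epsilon_j^2$ near $\gamma_j$, we have $\|\nabla\iota f\|_{w_*}\leq C\|f\|_\cX$. It remains to treat the gradient terms on rings and contacts.

\emph{On a ring}, $(1-k_jy_1)^{-2}=1+2k_jy_1+O(\epsilon_j^2)$ and $\int y_1\rho_j\,dy=0$. Hence
\[
\|\nabla\tilde f_j\|_{w_j}^2=\|\nabla_sf_j\|^2+O\big(\|f_j\|^2+\epsilon_j^2\|\nabla_sf_j\|^2\big).
\]
In the mixed term the leading part vanishes, because $pv=0$. What remains is bounded by
\[
C\epsilon_j\big(\|f_j\|+\|\nabla_sf_j\|\big)\big(\|v\|_{w_j}+\|\nabla v\|_{w_j}\big).
\]
Both errors are as required, since $\epsilon_j\omega_j\leq1$.

\emph{On a contact}, let $N_e$ be the $\cX$-norm of the pair $(f_j,f_l)$, and write
\[
\nabla\iota f=d_e^{-1}d\eta\otimes\tilde g_e+r_e .
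\]
Here $\tilde g_e$ is extended from $\gamma_j$, so that $\tilde f_l-\tilde f_j=\tilde g_e+O(d_e^2|f_l|)$. The derivatives of $\tilde f_j$ and $\tilde f_l$, and the two end layers of width $2\epsilon_j$, give
\[
\|r_e\|_{w_e}^2\leq Cj^2\big(d_j^2\omega_j^2+\epsilon_j/d_j\big)N_e^2 .
\]
The expression in parentheses is exponentially small in $j$. The squared $w_e$-norm of the leading term equals $(1+O(\epsilon_j/d_j))\int J_e|g_e|^2\,dt$, and this is $O(j^2N_e^2)$. Therefore
\[
\|\nabla\iota f\|_{w_e}^2=\int J_e|g_e|^2\,dt+O(N_e^2).
\]
For the mixed term, integrate by parts in $\eta$:
\[
\int J_e\theta_e\sigma_e\langle\tilde g_e,\nabla_\eta v\rangle\,dx
=-\int J_e\sigma_e\big(\theta_e'\langle\tilde g_e,v\rangle+\theta_e\langle\nabla_\eta\tilde g_e,v\rangle\big)\,dx .
\]
On the slab, $|\theta_e'|\sigma_e\leq C(w_j+w_l)$ and $|\nabla_\eta\tilde g_e|\leq Cd_e|g_e|$. By \eqref{E:Poi2}, the right side is at most
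\[
CN_e\big(j^2\epsilon_j\|\nabla v\|_{w_j+w_l}+jd_j\|v\|_{w_e}\big)
\]
in modulus. Each ring has at most four contacts, so summation proves \eqref{E:ring}.

\subsection{Reduction to the matrix}
Identify $\ell^2$ with the closed span of the $\psi_j$. On it, $\|f\|_\cX^2=2\|f\|^2$. We apply Lemma~\ref{L:red} to the restriction of $\iota$ to this span, with $(\pi u)_j=((pu)_j,\psi_j)$. Let $\cF$ consist of the sections $\iota f^\perp+v$, with $v\in\cN$, for which the norm $(\|f^\perp\|_D^2+\|v\|_1^2)^{1/2}$ is finite. Truncation in $j$ and Lemma~\ref{L:cut} show that $\cF_c$ is dense.

Condition (a) follows from \eqref{E:pos}, \eqref{E:match}, \eqref{E:small} and \eqref{E:ring}.

By the same estimates, the form $h-\lambda(\cdot,\cdot)$ on $\cF$ differs by $o(1)$ in norm from a direct sum of two forms. The first is the form of $D$ in the variable $f^\perp$. In the norm $\|\cdot\|_D$ it is represented by the unitary operator $\operatorname{sgn}D$. The second is $h-\lambda(\cdot,\cdot)$ in the variable $v$, whose inverse is bounded independently of $j_0$ by \eqref{E:pos}. Thus (b) holds for large $j_0$.

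To verify (c), let $u\in\cK_\lambda$. Use \eqref{E:IMS} with $\kappa=\kappa_R\jx^{-\alpha_0}$, together with $W\geq-C\jx^{2\alpha_0}$. This gives $\jx^{-\alpha_0}\nabla u\in L^2(w\,dx)$. Hence $f=pu$ has finite $\cX$-norm. By \eqref{E:ring} and Lemma~\ref{L:cut}, the section $v=u-\iota f$ satisfies $\|v\|_1<\infty$.

Let $f^\perp$ be the component of $f$ orthogonal to all $\psi_j$. Test the equation for $u$ against $\iota f'$, where $f'$ is finitely supported and orthogonal to all $\psi_j$. Then \eqref{E:small} and \eqref{E:ring} yield
\[
|(Df^\perp,f')|\leq C_u\|f'\|_D .
\]
Taking for $f'$ the truncations in $j$ of $(\operatorname{sgn}D)f^\perp$, we find that $\|f^\perp\|_D<\infty$. This proves (c). Hence $n_\pm(H_{A,V})=n_\pm(\sT)$. \hfill$\square$

\section{Proofs of Corollaries \ref{C:1} and \ref{C:2}}\label{S:cor}
\begin{proof}[Proof of Corollary \ref{C:1}]
Suppose that $d+iA$ is real at infinity. By continuity, small loops outside $K$ have holonomy $1$, so $B$ has compact support. Conversely, let $B$ vanish outside a ball. If $n\geq3$, the exterior is simply connected and its holonomy is trivial. If $n=2$, its holonomy is generated by $\exp(i\int B)$. Now apply Theorem~\ref{T:1}.
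\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2}]
If $\alpha\leq1$, the operator is essentially self-adjoint by the result quoted after \eqref{E:minor}, with $q=C\jx^2$. If $1<\alpha\leq\gamma$, apply Theorem~\ref{T:2} with $q=C\jx^{2\alpha}$ and $\widetilde\nabla=d$.

If (b) fails, put $\beta=1+\max\{1,\gamma\}$ and $A=\jx^{-\beta}x_1\,dx_2$. Then $|A|\leq\jx^{-\gamma}$, the field $B$ is bounded, and
\[
B_{12}=\jx^{-\beta}\big(1-\beta x_1^2\jx^{-2}\big)\geq\tfrac12\jx^{-\beta}
\]
in a sector about the $x_2$-axis. Theorem~\ref{T:3} provides a potential $V\geq-C\jx^{2\alpha}$ with indices $(1,0)$, so (a) fails.
\end{proof}

\appendix
\section{Auxiliary facts}
The material in this appendix is classical; see \cite{AG} for the perturbation argument.

\begin{lemma}\label{L:A1}
Let $T_t$, $0\leq t\leq1$, be linear maps from a normed space to a separable Hilbert space. Assume that $\|T_tu\|\geq c\|u\|$ and $\|(T_t-T_s)u\|\leq C|t-s|\,\|u\|$, with $c>0$. Then $\dim(\Ran T_t)^\perp$ is independent of $t$.
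\end{lemma}
\begin{proof}
Suppose that the dimension is larger at $t$ than at $s$. Then there is a unit vector $v\perp\Ran T_t$ of the form $v=\lim T_su_k$. Hence
\[
1=\lim((T_s-T_t)u_k,v)\leq C|t-s|/c .
\]
So the dimension is locally constant.
\end{proof}

\begin{lemma}\label{L:A2}
Let $\sT$ be a matrix.
\begin{enumerate}
\item[(a)] If $Z$ is bounded and $\pm\IM Z\geq c>0$, then $\dim\ker(\sT^*-Z)=n_\pm(\sT)$.
\item[(b)] Adding a bounded Hermitian operator preserves the indices.
\item[(c)] If $S$ is bounded and boundedly invertible and $S\ell_c=\ell_c$, then $S^*\sT S$ has the same indices as $\sT$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{L:A1} to $\sT-Z_t^*$, where $Z_t$ runs along the segment from $Z$ to $\pm iI$. Part (b) is a special case of (a). For (c), $S$ maps $\ker((S^*\sT S)^*\mp i)$ onto $\ker(\sT^*\mp i(SS^*)^{-1})$, and (a) applies again.
\end{proof}

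\begin{lemma}\label{L:A3}
\textup{(a)} There is a matrix with indices $(0,1)$ such that $\sT_{jl}=0$ for $|j-l|>2$ and $|\sT_{jl}|\leq Cj^2$.

\textup{(b)} There is a real matrix with indices $(1,1)$.
\end{lemma}
\begin{proof}
(a) We use the well-known example $T=-i(x^3\partial_x+\partial_xx^3)$ on $\RR$; see \cite{Gi}. It is an even polynomial of degree four in the creation and annihilation operators. Its matrix in the basis of even Hermite functions therefore has the stated shape and growth. These functions span a dense subspace of the even Schwartz functions. So the deficiency spaces consist of the even $L^2$ distributional solutions of $Tu=\lambda u$. Away from the origin, such solutions are multiples of
\[
|x|^{-3/2}\exp\big(-i\lambda/(4x^2)\big).
\]
For $\lambda=-i$ this is a smooth square integrable solution on $\RR$. For $\lambda=i$ it is not square integrable.

(b) Take the Jacobi matrix with zero diagonal and $\sT_{j,j+1}=4^j$. At energy zero its recurrence is $f_{j+1}=-f_{j-1}/4$, all of whose solutions are square summable. This is the limit circle case \cite[Chapters 1 and 4]{Ak}.
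\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, 1965.
\bibitem{AG} N. I. Akhiezer and I. M. Glazman, \emph{Theory of Linear Operators in Hilbert Space}, Dover, 1993.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, Essential self-adjointness of Schr\"odinger-type operators on manifolds, \emph{Russian Math. Surveys} 57 (2002), 641--692.
\bibitem{BM} V. S. Budyka and M. M. Malamud, Deficiency indices and discreteness property of block Jacobi matrices and Dirac operators with point interactions, arXiv:2012.15578.
\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 20 (1987), 599--615.
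\bibitem{Dy} Yu. M. Dyukarev, Examples of block Jacobi matrices generating symmetric operators with arbitrary possible values of the deficiency numbers, \emph{Sb. Math.} 201 (2010), 1791--1800.
\bibitem{EP} P. Exner and O. Post, A general approximation of quantum graph vertex couplings by scaled Schr\"odinger operators on thin branched manifolds, \emph{Comm. Math. Phys.} 322 (2013), 207--227.
\bibitem{FSBL} F. Fischer, H. Schulz-Baldes, D. Burgarth and D. Lonigro, When is a bosonic operator a Hamiltonian?, arXiv:2610.33545.
\bibitem{GMNT} F. Gesztesy, M. Mitrea, I. Nenciu and G. Teschl, Decoupling of deficiency indices and applications to Schr\"odinger-type operators with possibly strongly singular potentials, \emph{Adv. Math.} 301 (2016), 1022--1061.
\bibitem{Gi} F. Gieres, Mathematical surprises and Dirac's formalism in quantum mechanics, \emph{Rep. Prog. Phys.} 63 (2000), 1893--1931.
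\bibitem{IK} T. Ikebe and T. Kato, Uniqueness of the self-adjoint extension of singular elliptic differential operators, \emph{Arch. Rational Mech. Anal.} 9 (1962), 77--92.
\bibitem{KRB} V. I. Kogan and F. S. Rofe-Beketov, On the question of the deficiency indices of differential operators with complex coefficients, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 72 (1975), 281--298.
\bibitem{KMN} A. S. Kostenko, M. M. Malamud and D. D. Natyagailo, Matrix Schr\"odinger operator with $\delta$-interactions, \emph{Math. Notes} 100 (2016), 49--65.
\bibitem{Le} M. Lesch, \emph{Operators of Fuchs Type, Conical Singularities, and Asymptotic Methods}, Teubner, 1997; arXiv:dg-ga/9607005.
\bibitem{Mc} J. B. McLeod, The number of integrable-square solutions of ordinary differential equations, \emph{Quart. J. Math. Oxford} (2) 17 (1966), 285--290.
\bibitem{Mi} O. Milatovic, Self-adjointness of non-semibounded covariant Schr\"odinger operators on Riemannian manifolds, arXiv:2104.07002.
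\bibitem{Ol} I. M. Oleinik, On the essential self-adjointness of the Schr\"odinger operator on complete Riemannian manifolds, \emph{Math. Notes} 54 (1993), 934--939.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.
\bibitem{RuS} J. Rubinstein and M. Schatzman, Variational problems on multiply connected thin strips I, \emph{Arch. Ration. Mech. Anal.} 160 (2001), 271--308.
\bibitem{Se} D. B. Sears, Note on the uniqueness of the Green's functions associated with certain differential equations, \emph{Canad. J. Math.} 2 (1950), 314--325.
\end{thebibliography}

\end{document}
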